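\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ov}{\overline}

\begin{document}

\title[Locally Chern homogeneous Hermitian manifolds]{A short proof of the classification of locally Chern homogeneous Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C55 (primary), 53C05 (secondary)}
\keywords{Chern connection; Ambrose-Singer connection; holomorphic sectional curvature; Hermitian symmetric space}

\begin{abstract}
We give an elementary proof of a theorem of Ni and Zheng: a complete Hermitian manifold whose Chern torsion and Chern curvature are parallel is covered by the product of a complex Lie group and Hermitian symmetric spaces. The main observation is that a critical direction of the holomorphic sectional curvature with nonzero critical value lies in the kernel of the torsion. This follows by computing one commutator in two ways. It replaces both the construction of holomorphic symplectic forms and the theory of holonomy systems in the original proof.
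\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

Ambrose and Singer \cite{AS} showed that the homogeneity of a complete, simply-connected Riemannian manifold is detected by a metric connection whose torsion and curvature are parallel. Connections of this kind now bear their names. The Levi-Civita connection is Ambrose-Singer exactly on Cartan's locally symmetric spaces, and in Hermitian geometry one can pose the corresponding problem for the Chern connection $\nabla$. Write $T$ and $R$ for its torsion and curvature. Following Ni and Zheng \cite{NZ-CAS, NZ}, we say that a Hermitian manifold is {\em locally Chern homogeneous}, or has a {\em CAS structure}, if $\nabla T=0$ and $\nabla R=0$. All manifolds below are connected.

The purpose of this article is to give a short proof of their classification \cite[Theorem 1.2]{NZ}.

\begin{theorem}[Ni-Zheng]\label{thm:main}
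The universal cover of a complete Hermitian manifold $(M^n,g)$ with a CAS structure is holomorphically isometric to a product $M_1\times M_2$. Here $M_1$ is a complex Lie group with a left-invariant, Chern flat Hermitian metric, and $M_2$ is a product of irreducible Hermitian symmetric spaces. Either factor may be a point.
\end{theorem}

Ni and Zheng begin by splitting off the kernel $\mathcal N_0$ of the torsion as a K\"ahler factor \cite[Theorem 3.6]{NZ-CAS}. The difficulty is to show that the other factor is Chern flat, and they do this in two stages. First, from a component of the torsion of maximal rank they construct parallel holomorphic symplectic forms, which make each irreducible summand of the holonomy representation Ricci flat (\cite[Theorem 1.4]{NZ-CAS} and \cite[\S 2]{NZ}). Second, they attach a symmetric holonomy system to each summand, and use the Killing form of the associated Lie algebra to pass from Ricci flatness to flatness \cite[\S 3]{NZ}. More recently Ni \cite{Ni} obtained a local normal form under the sole assumption $\nabla T=0$. That work also starts from the irreducible holonomy summands, and its normal form includes hyperk\"ahler blocks, which have to be excluded in the CAS case.

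We keep the initial splitting and replace both stages by the following pointwise statement. Let $\langle X,Y\rangle=g(X,\ov Y)$ be the Hermitian product on $T^{1,0}M$, and let $H(X)=\langle R_{X\ov X}X,X\rangle$. On unit vectors $H$ is the holomorphic sectional curvature.

\begin{proposition}\label{prop:key}
Let $(M^n,g)$ have a CAS structure, and let $X$ be a critical point of $H$ on the unit sphere of $T^{1,0}_pM$. If $H(X)\neq0$, then
$$T(X,Y)=0\quad\text{and}\quad \langle T(Y,Z),X\rangle=0,\qquad \forall\ Y,Z\in T^{1,0}_pM.$$
\end{proposition}

Once the kernel of the torsion has been removed, the maximum and the minimum of $H$ must therefore both be zero, and flatness follows. The argument needs no holonomy theorem, decomposition into irreducible summands, symplectic form, Killing form or Ricci curvature. The same computation gives \cite[Corollary 1.3]{NZ} directly.

\begin{corollary}[Ni-Zheng]\label{coro:AK}
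A Hermitian manifold with a CAS structure and vanishing Chern Ricci curvature is Chern flat. If it is complete, then its universal cover is a complex Lie group.
\end{corollary}

The ingredients have the following origins. The consequences of the Bianchi identities in \S 2 and the splitting in \S 4 are from \cite[\S 3]{NZ-CAS}, and we reprove them. The passage from a Chern flat metric to a complex Lie group goes back to Boothby \cite{Boothby}. Working at an extremum of $H$ is a classical device, used for instance by Berger \cite{Berger}. Lemma \ref{lm:peirce}, which we also prove in full, is the Peirce decomposition for a tripotent of a Jordan triple system (cf.\ Loos \cite[\S 3]{Loos}), written in terms of curvature. What appears to be new is its application to the Chern torsion in Proposition \ref{prop:key}. A related idea occurs in \cite[\S 4]{Ni}, where a nonzero central element of an irreducible holonomy algebra forces a parallel torsion to vanish. Here a single curvature operator $R_{X\ov X}$ plays that role.

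The required identities are derived in \S 2. Proposition \ref{prop:key} is proved in \S 3, and Theorem \ref{thm:main} and Corollary \ref{coro:AK} in \S 4.

\section{Preliminaries}

Our conventions are $T(x,y)=\nabla_xy-\nabla_yx-[x,y]$ and $R_{xy}=[\nabla_x,\nabla_y]-\nabla_{[x,y]}$. The tensors $g$, $T$, $R$ are extended complex multilinearly. Fix $p\in M$ and let $X,Y,Z,W$ denote vectors in $V=T^{1,0}_pM$. The Chern connection preserves $g$ and $J$, and satisfies
\begin{equation}\label{eq:type}
T(X,\ov Y)=0,\qquad T(X,Y)\in V,\qquad R_{XY}=0.
\end{equation}
The operator $A=R_{X\ov Y}$ preserves $V$ and $\ov V$. We regard it as an endomorphism of $V$ and write $A^*$ for its Hermitian adjoint. Since $A$ is skew-symmetric for $g$, its action on $\ov V$ is given by the first formula below. The second follows by conjugating the first.
\begin{equation}\label{eq:adj}
A\ov W=-\ov{A^*W},\qquad (R_{X\ov Y})^*=R_{Y\ov X}.
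\end{equation}

\begin{lemma}\label{lm:id}
Suppose that $(M^n,g)$ has a CAS structure. Then, with $A=R_{X\ov Y}$,
\begin{align}
R_{X\ov Y}Z&=R_{Z\ov Y}X, \label{eq:sym}\\
T(AZ,W)+T(Z,AW)&=A\,T(Z,W)=0, \label{eq:T}\\
[A,R_{Z\ov W}]&=R_{AZ,\,\ov W}-R_{Z,\,\ov{A^*W}}. \label{eq:R}
\end{align}
\end{lemma}

\begin{proof}
As $T$ and $R$ are parallel, the Bianchi identities \cite[Ch.\,III, Theorem 5.3]{KN} read
$$\mathfrak S\,R_{xy}z=\mathfrak S\,T(T(x,y),z),\qquad \mathfrak S\,R_{T(x,y),\,z}=0,$$
where $\mathfrak S$ is the cyclic sum. By \eqref{eq:type}, the first one applied to $(X,\ov Y,Z)$ is \eqref{eq:sym}, and the second one applied to $(Z,W,\ov Y)$ is $R_{T(Z,W),\ov Y}=0$. Hence $A\,T(Z,W)=R_{T(Z,W),\ov Y}X=0$.

Curvature operators act on tensors as derivations and annihilate the parallel ones. For the tensor $T$ this is the first equality in \eqref{eq:T}. For the tensor $R$ it is \eqref{eq:R}, in view of \eqref{eq:adj}.
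\end{proof}

By \eqref{eq:adj} and \eqref{eq:sym}, the expression $\langle R_{X\ov Y}Z,W\rangle$ has the K\"ahler symmetries: it is symmetric in $X,Z$ and in $Y,W$, and its conjugate is $\langle R_{Y\ov X}W,Z\rangle$. We need two standard consequences. First, $H$ is real and $dH_X(Y)=4\operatorname{Re}\langle R_{X\ov X}X,Y\rangle$. So a critical point $X$ of $H$ on the unit sphere satisfies the Lagrange equation
\begin{equation}\label{eq:crit}
R_{X\ov X}X=cX,\qquad c=H(X).
\end{equation}
Second, {\em if $H\equiv 0$ then $R=0$}. Indeed, $4\langle R_{X\ov Y}Z,W\rangle$ is the coefficient of $s\,t\,\bar u\,\bar v$ in the polynomial $H(sX+tZ+uY+vW)$.

\section{Critical directions of the holomorphic sectional curvature}

In this section $(M^n,g)$ has a CAS structure and $X$ is a critical point of $H$ on the unit sphere of $V$. Put $A=R_{X\ov X}$ and $c=H(X)$. By \eqref{eq:adj} and \eqref{eq:crit}, we have $A^*=A$ and $AX=cX$.

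\begin{lemma}\label{lm:peirce}
Every eigenvalue of $A$ on $V$ is equal to $0$, $c/2$ or $c$.
\end{lemma}

\begin{proof}
Let $AY=\mu Y$ with $Y\ne0$, so that $\mu$ is real. Set $B=R_{X\ov Y}$ and $Z=BX$. By \eqref{eq:adj} and \eqref{eq:sym},
$$B^*X=R_{Y\ov X}X=AY=\mu Y.$$
Now use \eqref{eq:R} twice, once with $A$ acting and once with $B$ acting:
\begin{equation}\label{eq:two}
[A,B]=(c-\mu)B,\qquad [B,A]=R_{Z\ov X}-\mu B.
\end{equation}
The sum of these two equations gives
\begin{equation}\label{eq:sum}
R_{Z\ov X}=(2\mu-c)B.
\end{equation}
Evaluate the first equation of \eqref{eq:two}, and then \eqref{eq:sum}, on $X$. Since $R_{Z\ov X}X=AZ$, we get
$$AZ=(2c-\mu)Z,\qquad AZ=(2\mu-c)Z.$$
If $\mu\neq c$, it follows that $Z=0$. If also $\mu\ne c/2$, then $B=0$ by \eqref{eq:sum}. In that case $\mu Y=B^*X=0$, so $\mu=0$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{prop:key}.}]
For all $Y,Z\in V$, equation \eqref{eq:T} gives
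\begin{align*}
T\big(X,(A+cI)Y\big)&=T(X,AY)+T(AX,Y)=0,\\
c\,\langle T(Y,Z),X\rangle&=\langle T(Y,Z),AX\rangle=\langle A\,T(Y,Z),X\rangle=0.
\end{align*}
Here $c\neq 0$, so $A+cI$ is invertible by Lemma \ref{lm:peirce}. Both assertions follow.
\end{proof}

\section{The splitting of manifolds with a CAS structure}

To pass from the tangent space to the manifold we use three classical theorems.

\begin{itemize}
\item[(a)] (de Rham \cite[Ch.\,IV, \S 6]{KN}.) If the tangent bundle of a complete, simply-connected Riemannian manifold is the orthogonal sum of two Levi-Civita parallel distributions, then the manifold is a Riemannian product with factors tangent to these distributions.

\item[(b)] (Cartan, de Rham \cite[Ch.\,IX, \S 8 and Ch.\,XI]{KN}.) A complete, simply-connected K\"ahler manifold with parallel curvature is a product of a flat $\mathbb C^m$ and irreducible Hermitian symmetric spaces.

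\item[(c)] (Lie, Palais \cite[Ch.\,IV]{Palais}.) A finite-dimensional Lie algebra $\mathfrak g$ of complete vector fields on a manifold integrates to a right action of the simply-connected Lie group with Lie algebra $\mathfrak g$, in which $\exp(tx)$ acts as the flow of $x\in\mathfrak g$.
\end{itemize}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}.}]
We may assume that $M$ is simply-connected.

\vspace{0.1cm}

{\it Step 1: The kernel of the torsion splits off.} Let
$$\mathcal N_0=\{X\in T^{1,0}M\mid T(X,Y)=0,\ \ \langle T(Y,Z),X\rangle=0,\ \ \forall\ Y,Z\}.$$
Parallel transport preserves $T$, $g$ and $J$, so $\mathcal N_0$ is a $\nabla$-parallel subbundle. Let $\mathcal D=\{X+\ov X\mid X\in\mathcal N_0\}$ be the corresponding $J$-invariant real distribution. By \eqref{eq:type}, $g(T(x,y),z)$ vanishes as soon as one of $x,y,z$ lies in $\mathcal D$. The Levi-Civita connection $\nabla^g$ is related to $\nabla$ by
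$$2g(\nabla_xy-\nabla^g_xy,z)=g(T(x,y),z)-g(T(y,z),x)+g(T(z,x),y).$$
Thus $\nabla^g_xy=\nabla_xy$ whenever $x$ or $y$ is a section of $\mathcal D$. In particular $\mathcal D$ and $\mathcal D^\perp$ are $\nabla^g$-parallel, and (a) gives a Riemannian product $M=M_1\times M_2$ with $TM_1=\mathcal D^\perp$ and $TM_2=\mathcal D$.

If $x$ and $y$ are vector fields lifted from different factors, then
$$\nabla^g_x(Jy)=\nabla_x(Jy)=J\nabla_xy=J\nabla^g_xy=0,$$
so $Jy$ is again a lifted field. Hence $J$ splits too, and $M_1\times M_2$ is a product of Hermitian manifolds. Its Chern connection is the product of those of the factors. So each factor is complete and simply-connected, and has a CAS structure. The torsion of $M_2$ vanishes, so $M_2$ is K\"ahler and is described by (b).

\vspace{0.1cm}

{\it Step 2: $M_1$ is Chern flat.} The torsion of $M$ is that of $M_1$ extended by zero. A vector of $T^{1,0}M_1$ in the kernel of the torsion of $M_1$ therefore lies in $\mathcal N_0\cap\mathcal N_0^\perp=0$. By Proposition \ref{prop:key} applied to $M_1$, the function $H$ has no nonzero critical value on the unit sphere of any $T^{1,0}_pM_1$. Its maximum and minimum are then both zero. Thus $H\equiv0$, and $R=0$ on $M_1$.

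\vspace{0.1cm}

{\it Step 3: $M_1$ is a complex Lie group.} Let $\mathfrak g$ be the space of real $\nabla$-parallel vector fields on $M_1$. Since $M_1$ is Chern flat and simply-connected, evaluation identifies $\mathfrak g$ with each tangent space. For $x,y\in\mathfrak g$ the fields $Jx$ and $[x,y]=-T(x,y)$ are parallel, and $[Jx,y]=J[x,y]$ by \eqref{eq:type}. So $\mathfrak g$ is a complex Lie algebra. Let $G$ be its simply-connected complex Lie group.

The fields in $\mathfrak g$ have constant length and the metric is complete, so these fields are complete. By (c), $G$ acts on $M_1$ from the right. Since $\mathfrak g$ is identified with each tangent space, the orbits are open and the stabilizers are discrete. Hence the action is transitive, and the orbit map $G\to M_1$, $a\mapsto p\cdot a$, is a covering, thus a diffeomorphism. It carries each left-invariant field to the corresponding parallel field. Therefore it is holomorphic and pulls $g$ back to a left-invariant metric.

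Finally, we move the flat factor $\mathbb C^m$ of $M_2$, which is itself a Chern flat complex Lie group, into $M_1$. This completes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{coro:AK}.}]
By the K\"ahler symmetries, all Chern Ricci tensors agree with $\Ric(X,\ov Y)=\tr(R_{X\ov Y}|_V)$. If $R\neq0$ at $p$, then $H$ has a nonzero extreme value $c$ on the unit sphere, attained at some $X$. By Lemma \ref{lm:peirce} the eigenvalues of $c^{-1}R_{X\ov X}$ are nonnegative, and by \eqref{eq:crit} one of them is $1$. So $c^{-1}\Ric(X,\ov X)\geq1$, a contradiction. The last assertion follows by applying Step 3 to the universal cover.
\end{proof}

\begin{remark}
Identity \eqref{eq:R} enters only through Lemma \ref{lm:peirce}, and Proposition \ref{prop:key} does not follow from the other identities. To see this, take $V=\mathbb C^2\oplus\mathbb Ce_3$ with $T(e_1,e_2)=e_3$ and $T(e_3,\cdot)=0$. Let $R$ be a nonzero Ricci flat algebraic K\"ahler curvature tensor on $\mathbb C^2$, extended by zero. Each $R_{X\ov Y}$ is trace-free on $\mathbb C^2$, so \eqref{eq:sym} and \eqref{eq:T} hold, although $\mathcal N_0=0$ and $R\neq0$. Compare the extensions of hyperk\"ahler manifolds with parallel Chern torsion in \cite{Ni}.
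\end{remark}

\end{document}
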